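\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\mathbin{\&}}

\begin{document}

\begin{frontmatter}
\title{Flat weights and forward Cauchy nets in ordered fuzzy sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Lai and Zhang proved that a flat complete ordered fuzzy set valued in a continuous t-norm is Yoneda complete. They also proved that the converse, for ordered fuzzy sets with an isolated element, characterizes the {\L}ukasiewicz and product t-norms up to isomorphism. This paper gives a short proof of their theorem, including its parts on Cauchy completeness and bicompleteness. One direction follows from the joint continuity of the composition of diagonals. The other follows from a cancellation law, which allows finitely many suprema to be approached at a single point. Neither direction uses ordinal sums or treats individual t-norms separately. An example shows that the first direction fails over some complete BL-algebra, which answers part of a question of the same authors.
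\end{abstract}

\begin{keyword}
Continuous t-norm \sep ordered fuzzy set \sep flat weight \sep forward Cauchy net \sep Yoneda complete \sep Cauchy complete \sep BL-algebra
\end{keyword}
\end{frontmatter}

\section{Introduction}

Directed completeness of an ordered set can be tested either on ideals or on eventually monotone nets. When the order takes its values in a quantale $\CQ$, the two tests give different notions. Ideals become flat weights and lead to flat completeness \cite{Tao2014,Vickers2005}. Eventually monotone nets become forward Cauchy nets and lead to Yoneda completeness \cite{FSW,Wagner1997}.

For fuzzy orders on crisp sets, that is, for $\CQ$-categories, the two notions have been compared several times. Vickers \cite{Vickers2005} showed that they agree for generalized metric spaces. Lai, Zhang and Zhang \cite[Theorems 3.15 and 3.18]{LZZ} treat meet continuous quantales and continuous t-norms. Recent accounts of forward Cauchy nets over a continuous t-norm are \cite{YZ,Notes}.

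An ordered fuzzy set is a more general object, since its elements have varying membership degrees. It is a category enriched in the quantaloid ${\sf D}(\CQ)$ of diagonals in $\CQ$ \cite{HK2011,Pu2012,Stubbe2014}; partial metric spaces are the standard example \cite{HS,Pu2012}. For $\CQ=([0,1],\&,1)$ with $\&$ a continuous t-norm, Li, Lai and Zhang \cite[Theorems 6.1 and 7.8]{LLZ} obtained the following comparison:
\begin{itemize}
\item Every flat complete ordered fuzzy set is Yoneda complete.
\item The converse holds for all ordered fuzzy sets with an isolated element precisely when $\&$ is, up to isomorphism, the {\L}ukasiewicz or the product t-norm.
\end{itemize}

Theirs is the only proof for ordered fuzzy sets that we know of. For the first assertion, it controls the membership degrees along a net by means of the ordinal sum decomposition of $\&$, with separate estimates near idempotent and non-idempotent values. For the second, it passes to partial metric spaces and builds a directed set of formal balls. It takes the case of Cauchy weights from \cite{Pu2012}, and reaches the {\L}ukasiewicz t-norm by a transfer argument.

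The proof in this paper replaces these steps by two observations. First, the composition of diagonals is jointly continuous in the two arrows \emph{and the object between them} (Lemma \ref{continuity}). So one may simply pass to the limit in the axioms, and no cases arise. Second, if $\&$ has no non-trivial idempotents and $\phi$ is a non-trivial flat weight, then the suprema defining finitely many composites $\phi\circ\chi$ are nearly attained at a common point (Lemma \ref{common point}). These points form the required net, and this net is automatically biCauchy when $\phi$ is Cauchy. No result of \cite{LLZ} is used. The classification of Archimedean t-norms is needed only to name the two t-norms in the final statement.

Several ingredients are adapted from earlier work. For $\CQ$-categories, computing with a weight by taking limits along a generating net is a known method \cite{LZZ,Wagner1997}, and Yoneda limits are identified with suprema in \cite[Lemma 46]{FSW}. Proposition \ref{bicauchy}(1) extends \cite[Lemma 6.2]{LZ} (see also \cite{YZ}), by an estimate that goes back to Lawvere \cite{Lawvere1973}. Rescaling coweights before taking their meet is done, for two representable coweights on a partial metric space, in \cite[Proposition 7.4]{LLZ}, which extends the work of Vickers. The two-point counterexample in Theorem \ref{main} is essentially that of \cite{LLZ}.

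Section 2 contains the two facts about t-norms on which the proof depends. Sections 3 and 4 recall the four kinds of completeness and relate nets to weights. Sections 5 and 6 prove the two halves of the theorem. The last section gives the example over a BL-algebra.

\section{Preliminaries: continuous t-norms and diagonals}

Throughout, $\&$ is a \emph{continuous t-norm}: a continuous, non-decreasing, commutative and associative operation on $[0,1]$ with unit $1$. Put $b\ra u=\max\{p\mid p\w b\leq u\}$. By the intermediate value theorem, $(b\ra u)\w b=u$ whenever $u\leq b$.

For $u,v\leq b$, the \emph{composite of $u$ and $v$ at $b$} is
\[u\circ_b v=(b\ra u)\w v.\]
This is the composition in ${\sf D}(\CQ)$, whose arrows from $a$ to $b$ are the elements of $[0,a\wedge b]$. Every element of $[0,b]$ has the form $p\w b$, and
\begin{equation}\label{composite}
(p\w b)\circ_b(q\w b)=p\w q\w b.
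\end{equation}
Hence $\circ_b$ is commutative and has unit $b$. It preserves joins in each variable, and
\[u\circ_b v\leq u\wedge v,\qquad u\circ_b(r\w v)=r\w(u\circ_b v).\]
Moreover, $(u\circ_c v)\circ_b w=u\circ_c(v\circ_b w)$ for $u\leq c$, $v\leq b\wedge c$ and $w\leq b$, both sides being $(c\ra u)\w v\w(b\ra w)$.

The operation $\ra$ need not be continuous, but the composite always is.

\begin{lem}\label{continuity}
The map $(u,b,v)\mapsto u\circ_b v$ is continuous on the compact set $K=\{(u,b,v)\in[0,1]^3\mid u,v\leq b\}$.
\end{lem}
\begin{proof}
The map $(p,b,q)\mapsto(p\w b,\,b,\,q\w b)$ from $[0,1]^3$ to $K$ is a continuous surjection between compact Hausdorff spaces, hence a quotient map. By \eqref{composite}, following it by the map in question gives $p\w q\w b$, which is continuous.
\end{proof}

The t-norm is \emph{Archimedean} if no $e\in(0,1)$ satisfies $e\w e=e$. The next lemma is the familiar conditional cancellation law \cite{KMP}.

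\begin{lem}\label{cancel}
Let $\&$ be Archimedean. If $u<v$ and $r\w v>0$, then $r\w u<r\w v$.
\end{lem}
\begin{proof}
Write $u=s\w v$ with $s<1$, and let $m=r\w v$. If $r\w u=m$, then $s\w m=m$. The powers $s,\ s\w s,\dots$ decrease to a limit $e$, and continuity gives $e\w e=e$ and $e\w m=m$. Thus $0<m\leq e\leq s<1$, a contradiction.
\end{proof}

The following classical theorem serves only to translate the word ``Archimedean''.

\begin{thm}[\cite{KMP,MS}]\label{classification}
A continuous t-norm is Archimedean if and only if it is isomorphic to the {\L}ukasiewicz t-norm $\max\{u+v-1,0\}$ or to the product t-norm $uv$.
\end{thm}

\section{Ordered fuzzy sets, flat weights and Cauchy weights}

The definitions in this section and the next are those of \cite{LLZ}, written out for the unit interval.

\begin{defn}
An \emph{ordered fuzzy set}, or ${\sf D}(\CQ)$-category, is a set $\bbA_0$ with a map $\bbA:\bbA_0\times\bbA_0\to[0,1]$ such that
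\[\bbA(x,y)\leq tx\wedge ty,\qquad \bbA(y,z)\circ_{ty}\bbA(x,y)\leq\bbA(x,z)\]
for all $x,y,z$, where $tx=\bbA(x,x)$ is the \emph{type} of $x$. An element of type $0$ is \emph{isolated}.
\end{defn}

A \emph{weight} of type $a$ and a \emph{coweight} of type $b$ on $\bbA$ are, respectively, maps $\phi,\chi:\bbA_0\to[0,1]$ such that
\begin{align*}
\phi(x)&\leq a\wedge tx, & \phi(y)\circ_{ty}\bbA(x,y)&\leq\phi(x),\\
\chi(x)&\leq b\wedge tx, & \bbA(x,y)\circ_{tx}\chi(x)&\leq\chi(y)
\end{align*}
for all $x,y$. Their composite is
\[\phi\circ\chi=\bv_{x}\phi(x)\circ_{tx}\chi(x)\ \in[0,a\wedge b].\]
The coweights of type $b$ are closed under pointwise binary meets and under $\chi\mapsto r\w\chi$, and $\phi\circ(r\w\chi)=r\w(\phi\circ\chi)$. The largest of them is $b\wedge t$. Any coweight may be regarded as one of type $1$, and this does not change $\phi\circ\chi$. For the coweight $\bbA(y,-)$, the weight axiom shows that the supremum is attained at $y$:
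\begin{equation}\label{yoneda}
\phi\circ\bbA(y,-)=\phi(y)\circ_{ty}\bbA(y,y)=\phi(y).
\end{equation}
The degree to which $y$ is an upper bound of $\phi$, written $\mathcal{P}\bbA(\phi,\mathbf{y}(y))$ in \cite{LLZ}, is
\[\phi^\uparrow(y)=\max\{w\leq a\wedge ty\mid w\circ_a\phi(x)\leq\bbA(x,y)\text{ for all }x\}.\]

\begin{defn}
Let $\phi$ be a weight of type $a$ on $\bbA$.
\begin{enumerate}[(1)]
\item A \emph{supremum} of $\phi$ is an element $z$ with $tz=a$ and $\bbA(z,-)=\phi^\uparrow$.
\item $\phi$ is \emph{flat} if, for every $b$ and all coweights $\chi_1,\chi_2$ of type $b$,
\[\phi\circ(b\wedge t)=a\wedge b,\qquad \phi\circ(\chi_1\wedge\chi_2)=(\phi\circ\chi_1)\wedge(\phi\circ\chi_2).\]
\item $\phi$ is \emph{Cauchy} if it has a \emph{left adjoint}, that is, a coweight $\psi$ of type $a$ such that $\phi\circ\psi=a$ and $\psi(y)\circ_a\phi(x)\leq\bbA(x,y)$ for all $x,y$.
\end{enumerate}
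$\bbA$ is \emph{flat complete} (\emph{Cauchy complete}, resp.) if all its flat (Cauchy, resp.) weights have suprema.
\end{defn}

The only weight of type $0$ is called \emph{trivial}. Its suprema are exactly the isolated elements. The next proposition is the usual fact that right adjoints preserve meets.

\begin{prop}\label{cauchy flat}
Cauchy weights are flat.
\end{prop}
\begin{proof}
Let $\phi$ have type $a$ and left adjoint $\psi$. For a coweight $\chi$ of type $b$ and $w\leq a\wedge b$, we claim that
\[w\leq\phi\circ\chi\iff \psi(y)\circ_a w\leq\chi(y)\text{ for all }y.\]
Indeed, the left side gives $\psi(y)\circ_a w\leq\bv_x\bbA(x,y)\circ_{tx}\chi(x)\leq\chi(y)$, and the right side gives $w=(\phi\circ\psi)\circ_a w\leq\phi\circ\chi$. Now the right side always holds for $\chi=b\wedge t$, and it holds for $\chi_1\wedge\chi_2$ if and only if it holds for both $\chi_1$ and $\chi_2$.
\end{proof}

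\section{Yoneda limits and bilimits}

Nets are indexed by directed preordered sets. A net $\{x_i\}$ in $\bbA$ is \emph{forward Cauchy} of type $a$ if for each $\ep>0$ there is an index $k$ such that
\[|\bbA(x_i,x_j)-a|<\ep\quad\text{whenever } j\geq i\geq k.\]
It is \emph{biCauchy} if this can be required for all $i,j\geq k$. For a forward Cauchy net of type $a$, put
\begin{equation}\label{generated}
\phi(x)=\liminf_i\bbA(x,x_i),\qquad\psi(y)=\liminf_i\bbA(x_i,y).
\end{equation}
Directly from the definitions,
\begin{equation}\label{along}
\lim_i tx_i=\lim_i\phi(x_i)=a,
\end{equation}
and also $\lim_i\psi(x_i)=a$ if the net is biCauchy. Each map $u\mapsto u\circ_b v$ is continuous and non-decreasing, so it commutes with lower limits. Taking lower limits in the axioms of $\bbA$ therefore shows that $\phi$ is a weight and $\psi$ is a coweight, both of type $a$. We say that the net \emph{generates} $\phi$. A weight is \emph{forward Cauchy} (\emph{biCauchy}, resp.) if it is generated by a net of that kind and of the same type.

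\begin{defn}
In this notation, an element $z$ of type $a$ is a \emph{Yoneda limit} of the net if $\bbA(z,-)=\psi$, and a \emph{bilimit} if $\phi(z)=\psi(z)=a$. We call $\bbA$ \emph{Yoneda complete} if all its forward Cauchy nets have Yoneda limits, and \emph{bicomplete} if all its biCauchy nets have bilimits.
\end{defn}

For the rest of this section, $\{x_i\}$ is a forward Cauchy net of type $a$, and $\phi,\psi$ are given by \eqref{generated}.

\begin{prop}\label{limits}\leavevmode
\begin{enumerate}[\rm(1)]
\item $\phi\circ\chi=\lim_i\chi(x_i)$ for every coweight $\chi$.
\item $\phi^\uparrow=\psi$. Hence the suprema of $\phi$ are the Yoneda limits of $\{x_i\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Taking lower limits in $\bbA(x,x_i)\circ_{tx}\chi(x)\leq\chi(x_i)$, and then the supremum over $x$, gives $\phi\circ\chi\leq\liminf_i\chi(x_i)$. Choose a subnet along which $\chi(x_i)$ tends to $l=\limsup_i\chi(x_i)$. By Lemma \ref{continuity} and \eqref{along}, the inequality
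\[\phi(x_i)\circ_{tx_i}\chi(x_i)\leq\phi\circ\chi\]
becomes $l=a\circ_a l\leq\phi\circ\chi$ in the limit.

(2) Given $x,y$, choose a subnet along which $\bbA(x_i,y)$ and $\bbA(x,x_i)$ both converge. Their limits are at least $\psi(y)$ and $\phi(x)$, respectively. Applying Lemma \ref{continuity} to
\[\bbA(x_i,y)\circ_{tx_i}\bbA(x,x_i)\leq\bbA(x,y)\]
gives $\psi(y)\circ_a\phi(x)\leq\bbA(x,y)$. Thus $\psi\leq\phi^\uparrow$. Conversely, $\phi^\uparrow(y)\circ_a\phi(x_i)\leq\bbA(x_i,y)$, and the left side tends to $\phi^\uparrow(y)$ by \eqref{along}. Thus $\phi^\uparrow\leq\psi$.
\end{proof}

\begin{prop}\label{bicauchy}\leavevmode
\begin{enumerate}[\rm(1)]
\item The net $\{x_i\}$ is biCauchy if and only if the weight $\phi$ is Cauchy.
\item In that case its bilimits are its Yoneda limits, that is, the suprema of $\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If the net is biCauchy, Proposition \ref{limits} gives $\phi\circ\psi=\lim_i\psi(x_i)=a$ and $\psi=\phi^\uparrow$, so $\psi$ is a left adjoint of $\phi$. Conversely, let $\chi$ be a left adjoint of $\phi$. Then $\lim_j\chi(x_j)=\phi\circ\chi=a$, so both bounds in
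\[\chi(x_j)\circ_a\phi(x_i)\leq\bbA(x_i,x_j)\leq tx_i\]
tend to $a$ as $i$ and $j$ increase independently.

(2) If $z$ is a Yoneda limit, then $\psi(z)=tz=a$ and $\phi(z)=\liminf_i\psi(x_i)=a$. If $z$ is a bilimit, then for every $y$,
\[\psi(y)=\psi(y)\circ_a\phi(z)\leq\bbA(z,y)=\bbA(z,y)\circ_{tz}\psi(z)\leq\psi(y).\qedhere\]
\end{proof}

\section{From flat completeness to Yoneda completeness}

\begin{thm}\label{forward}
For every continuous t-norm, forward Cauchy weights are flat, and flat complete ordered fuzzy sets are Yoneda complete.
\end{thm}
\begin{proof}
Let $\phi$ be generated by a forward Cauchy net $\{x_i\}$ of type $a$. Limits commute with binary minima, and $\lim_i(b\wedge tx_i)=a\wedge b$. So $\phi$ is flat by Proposition \ref{limits}(1). By Proposition \ref{limits}(2), any supremum of $\phi$ is a Yoneda limit of the net.
\end{proof}

\begin{thm}\label{square}
For every continuous t-norm, flat completeness implies Cauchy completeness, and each of Cauchy completeness and Yoneda completeness implies bicompleteness.
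\end{thm}
\begin{proof}
The first implication follows from Proposition \ref{cauchy flat}, and the other two from Proposition \ref{bicauchy}.
\end{proof}

\section{When does the converse hold?}

Proposition \ref{limits}(1) suggests how to recover a net from a flat weight $\phi$: look for points at which each coweight $\chi$ is close to $\phi\circ\chi$. In the next two results all coweights are regarded as having type $1$. For a finite set $F$ of coweights and $\ep>0$, call an element $y$ \emph{$(F,\ep)$-good} if
\[\phi(y)\circ_{ty}\chi(y)>(\phi\circ\chi)-\ep\quad\text{for all }\chi\in F.\]

\begin{lem}\label{common point}
Let $\&$ be Archimedean and let $\phi$ be a flat weight of type $a>0$. Then an $(F,\ep)$-good element exists for all $F$ and $\ep$.
\end{lem}
\begin{proof}
Write $c_\chi=\phi\circ\chi$. We may assume that $t\in F$ and $\ep\leq a$. Members of $F$ with $c_\chi<\ep$ impose no condition, so we discard them; $t$ remains because $c_t=a$. For each $\chi\in F$ choose $r_\chi$ with $r_\chi\w c_\chi=\ep$, and let $\theta=\bw_{\chi\in F}r_\chi\w\chi$. By flatness and Lemma \ref{cancel},
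\[\phi\circ\theta=\min_{\chi\in F}\,r_\chi\w c_\chi=\ep>\max_{\chi\in F}\,r_\chi\w(c_\chi-\ep).\]
Since $\phi\circ\theta$ is a supremum, there is one $y$ such that, for all $\chi\in F$,
\[r_\chi\w\big(\phi(y)\circ_{ty}\chi(y)\big)\geq\phi(y)\circ_{ty}\theta(y)>r_\chi\w(c_\chi-\ep).\]
As $\&$ is non-decreasing, $y$ is $(F,\ep)$-good.
\end{proof}

\begin{prop}\label{net}
If $\&$ is Archimedean, then every non-trivial flat weight is forward Cauchy.
\end{prop}
\begin{proof}
Let $\phi$ be flat of type $a>0$. Let $I$ be the set of triples $i=(x_i,F_i,\ep_i)$ such that $x_i$ is $(F_i,\ep_i)$-good and $\bbA(x_i,-)\in F_i$. Preorder it by
\[i\leq j\iff F_i\subseteq F_j\text{ and }\ep_j\leq\ep_i.\]
For any $F$ and $\ep$, Lemma \ref{common point} gives an $(F,\ep)$-good $y$, and then $(y,F\cup\{\bbA(y,-)\},\ep)\in I$ by \eqref{yoneda}. So $I$ is directed, $\lim_i\ep_i=0$, and every coweight eventually belongs to $F_i$. Putting $s_i=tx_i\ra\phi(x_i)$, we obtain
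\begin{equation}\label{scaled}
\lim_i\,s_i\w\chi(x_i)=\lim_i\,\phi(x_i)\circ_{tx_i}\chi(x_i)=\phi\circ\chi
\end{equation}
for every coweight $\chi$.

Taking $\chi=a\wedge t$ shows that $s_i\w a$ tends to $a$, because $s_i\w(a\wedge tx_i)\leq s_i\w a\leq a$. By Lemma \ref{cancel}, $s\w a<a$ for each $s<1$, and so $\lim_i s_i=1$. Since $\&$ is uniformly continuous, \eqref{scaled} now gives $\lim_i\chi(x_i)=\phi\circ\chi$ for every $\chi$. With $\chi=t$ and $\chi=\bbA(x,-)$, this yields
\[\lim_i tx_i=a,\qquad \lim_i\phi(x_i)=\lim_i\,s_i\w tx_i=a,\qquad \lim_i\bbA(x,x_i)=\phi(x).\]

Finally, let $j\geq i$. Then $\bbA(x_i,-)\in F_j$, so by \eqref{yoneda} and the goodness of $x_j$,
\[\phi(x_i)-\ep_i<s_j\w\bbA(x_i,x_j)\leq\bbA(x_i,x_j)\leq tx_i.\]
Both ends tend to $a$. Hence $\{x_i\}$ is forward Cauchy of type $a$, and it generates $\phi$.
\end{proof}

The following theorem contains Theorems 7.1 and 7.8 of \cite{LLZ}.

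\begin{thm}\label{main}
For a continuous t-norm $\&$, the following statements about ordered fuzzy sets valued in $([0,1],\&,1)$ are equivalent.
\begin{enumerate}[\rm(1)]
\item Up to isomorphism, $\&$ is the {\L}ukasiewicz or the product t-norm.
\item $\&$ is Archimedean.
\item All non-trivial flat weights are forward Cauchy.
\item All non-trivial Cauchy weights are biCauchy.
\item In the presence of an isolated element, Yoneda completeness implies flat completeness.
\item In the presence of an isolated element, Yoneda completeness implies Cauchy completeness.
\item In the presence of an isolated element, bicompleteness implies Cauchy completeness.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Leftrightarrow(2)$ is Theorem \ref{classification}, and $(2)\Rightarrow(3)$ is Proposition \ref{net}.

$(3)\Rightarrow(4)$ A non-trivial Cauchy weight is flat, so it is generated by a forward Cauchy net. This net is biCauchy by Proposition \ref{bicauchy}(1).

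$(3)\Rightarrow(5)$ and $(4)\Rightarrow(7)$ An isolated element is a supremum of the trivial weight. For a non-trivial weight, take a Yoneda limit (a bilimit, resp.) of a generating net and apply Proposition \ref{limits}(2) (Proposition \ref{bicauchy}(2), resp.).

$(5)\Rightarrow(6)$ and $(7)\Rightarrow(6)$ These follow from Theorem \ref{square}.

$(6)\Rightarrow(2)$ Let $\bbA_0=\{0,1\}$ and $\bbA(x,y)=x\wedge y$. The element $0$ is isolated. The types of a forward Cauchy net converge, so the net is eventually constant, and its eventual value is a Yoneda limit. By (6), $\bbA$ is Cauchy complete. Now let $e\w e=e$, and let $\phi=\psi=e\wedge t$, viewed as a weight and a coweight of type $e$. Then
\[\phi\circ\psi=e\w e=e,\qquad\psi(y)\circ_e\phi(x)\leq x\wedge y,\]
so $\phi$ is Cauchy. Its supremum has type $e$, and therefore $e\in\{0,1\}$.
\end{proof}

\section{Concluding remarks}

Theorems \ref{forward} and \ref{square} give the implications
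\[\begin{array}{ccc}
\text{flat complete}&\Longrightarrow&\text{Yoneda complete}\\
\Downarrow&&\Downarrow\\
\text{Cauchy complete}&\Longrightarrow&\text{bicomplete}
\end{array}\]
for every continuous t-norm. By Theorem \ref{main}, either horizontal arrow can be reversed for all ordered fuzzy sets with an isolated element exactly when the t-norm is Archimedean. The horizontal arrows come from continuity (Lemma \ref{continuity}), and their reversal comes from cancellation (Lemma \ref{cancel}).

The definitions above make sense over any complete BL-algebra \cite{Hajek}, with order convergence in place of convergence. Question 8.1 of \cite{LLZ} asks, among other things, whether flat completeness still implies Yoneda completeness in that setting. It does not, and a failure of Lemma \ref{continuity} provides the example.

\begin{exmp}
Let $Q$ be the chain $0<a<\dots<g_2<g_1<g_0=1$, with the commutative multiplication
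\[g_m\w g_n=g_{m+n},\qquad g_n\w a=a,\qquad a\w a=0,\qquad 0\w q=0.\]
Every non-empty subset of $Q$ has a largest element. The multiplication is associative and monotone, and $u\leq v$ implies $u=p\w v$ for some $p$. So $Q$ is a complete, linearly ordered BL-algebra. The sequence $\{g_n\}$ decreases to $a$, and $g_n\ra a=a$. Hence
\[a\circ_{g_n}a=0\quad\text{for all }n,\qquad\text{whereas}\quad a\circ_a a=a.\]

Let $\bbA_0=Q\setminus\{a\}$ and $\bbA(x,y)=x\wedge y$. If $\phi$ is a weight of type $c\neq a$, then $w\circ_c\phi(x)\leq x\wedge y$ for all $w\leq c\wedge y$. Thus $\phi^\uparrow(y)=c\wedge y$, and $c$ is a supremum of $\phi$. If $\phi$ has type $a$, then
\[\phi\circ(a\wedge t)\leq\bv_n a\circ_{g_n}a=0,\]
so $\phi$ is not flat. Therefore $\bbA$ is flat complete. However, $\{g_n\}$ is a biCauchy sequence of type $a$, and $\bbA$ has no element of that type. So $\bbA$ is neither Yoneda complete nor bicomplete.
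\end{exmp}

The same question also asks for which quantales the implication does hold. That part is not settled here.

\end{document}
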